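# An explicit witness for uncommon equations in finite Abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Versteegen determined which linear equations with coefficients coprime to $|G|$ are common, and which are Sidorenko, in a finite Abelian group $G$. The hard part is to find a weighted colouring that beats the random one when the coefficients do not cancel in pairs. Previous proofs show that one exists by averaging over Fourier phases. We write one down, using a multiplicative character, and verify it by checking the sign of a product of two cosines. The proof is short and also improves the quantitative bound.

## 1. Introduction

Throughout, $G$ is a nontrivial finite Abelian group of exponent $n$, and $a_1,\dots,a_d$ are integers coprime to $|G|$. Let $L$ be the equation
$$a_1x_1+\dots+a_dx_d=0 .$$
For $f\colon G\to[0,1]$, let $\mathbb Ef$ be the mean of $f$, and let $t(f)$ be the mean of $f(x_1)\cdots f(x_d)$ over all solutions of $L$ in $G^d$. We call $L$

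- *fully Sidorenko* if $t(f)\ge(\mathbb Ef)^d$ for all such $f$;
- *fully common* if $t(f)+t(1-f)\ge 2^{1-d}$ for all such $f$.

We call $L$ *Sidorenko* or *common* if the corresponding inequality holds for all indicator functions. A *canceling partition* is a partition of $\{1,\dots,d\}$ into pairs $\{j,k\}$ with $a_j+a_k\equiv0\pmod n$.

**Theorem 1.**

(i) If $L$ has a canceling partition, then $L$ is fully Sidorenko.

(ii) If $d$ is odd, then $L$ is fully common.

(iii) If $d$ is odd, then $L$ is not fully Sidorenko.

(iv) If $d$ is even and $L$ has no canceling partition, then $L$ is neither fully common nor fully Sidorenko.

More precisely, in cases (iii) and (iv) there is an explicit $f\colon G\to[0,1]$ with
$$\mathbb Ef=\tfrac12,\qquad t(f)\le 2^{-d}-(4d)^{-d},$$
and in case (iv) also $t(1-f)=t(f)$.

### Previous work

Statements (i)–(iv) form the main theorem of Versteegen [6]. Part (i) goes back to Saad and Wolf [5], and part (ii) to Cameron, Cilleruelo and Serra [1]. The difficulty lies in (iv), which Saad and Wolf conjectured for $\mathbb F_p^m$. We know of two earlier arguments.

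Fox, Pham and Zhao [3] treated vector spaces over $\mathbb F_q$. They give all nontrivial Fourier coefficients random phases. Then $t(f)-2^{-d}$ has mean zero and is positive with positive probability, so it is sometimes negative. The resulting gap tends to zero as $q$ grows. Dong, Li and Zhao [2, §4.1] give a variant for a fixed integer equation and sufficiently large primes.

Versteegen [6] treated all finite Abelian groups and obtained the gap $2^{-3d-3/2}d^{-2d}$. Its independence of $G$ is what lets him pass from functions to sets. He keeps at most $2d$ nontrivial Fourier coefficients and finds their phases in four steps:

1. He orders the frequencies up to sign and assigns them lacunary phases $\varphi/(2d)^j$.
2. He shows by a leading-term estimate that every term of $t(f)-2^{-d}$ oscillates in $\varphi$.
3. He integrates over a period and bounds the integrand from below near the endpoints.
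4. He extracts a suitable $\varphi$ by estimating the measure of a level set.

### What is new

We replace these four steps by one formula, (3) below. With this choice of phases the coefficients $a_j$ drop out of every term of $t(f)-2^{-d}$, and what remains is a sum of nonpositive numbers. The proof of Theorem 1 uses no random choice, free parameter or integral. The gap comes from reading off two terms, and it is larger than the gap in [6] by a factor of $2\sqrt2\,(2d)^d$.

The counting formula (1) is standard, and the choice of Fourier support in §2.2 is Versteegen's. We prove everything we use apart from the basic facts about characters of finite Abelian groups.

## 2. Proof of Theorem 1

### 2.1. The counting formula; parts (i) and (ii)

Write $f=\sum_\gamma\hat f(\gamma)\gamma$, where $\gamma$ runs over the characters of $G$ and $\hat f(\gamma)=\mathbb E(f\bar\gamma)$. The equation has $|G|^{d-1}$ solutions, and the indicator of the solution set is $|G|^{-1}\sum_\gamma\bar\gamma(a_1x_1+\dots+a_dx_d)$. Hence
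$$t(f)=(\mathbb Ef)^d+D(f),\qquad\text{where}\quad D(f)=\sum_{\gamma\ne1}\ \prod_{j=1}^d\hat f(\gamma^{a_j}).\tag{1}$$
In particular $D(f)$ is real.

Given a canceling partition, the factors of each product in (1) form complex conjugate pairs. So $D(f)\ge0$, which proves (i).

By coprimality, $\gamma\neq1$ implies $\gamma^{a_j}\ne1$, and therefore $D(1-f)=(-1)^dD(f)$. For odd $d$ this gives
$$t(f)+t(1-f)=(\mathbb Ef)^d+(1-\mathbb Ef)^d\ge2^{1-d}$$
by convexity, which proves (ii). For even $d$ and $\mathbb Ef=\frac12$ it gives $t(1-f)=t(f)$.

It remains to find, in cases (iii) and (iv), a function $f\colon G\to[0,1]$ of mean $\frac12$ with $D(f)\le-(4d)^{-d}$.

### 2.2. Test functions; part (iii)

Regard the $a_j$ as elements of $U=(\mathbb Z/n\mathbb Z)^\times$, and put
$$S=\{\pm a_1,\dots,\pm a_d\}\subseteq U,\qquad H=\{u\in U: uS=S\}.$$
Then $H$ is a subgroup of $U$ containing $-1$. The dual group of $G$ is isomorphic to $G$, so we may fix a character $\chi$ of order $n$. For any $w\colon S\to\mathbb C$ with $|w(s)|=1$ and $w(-s)=\overline{w(s)}$, let
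$$f=\frac12+\frac1{4d}\sum_{s\in S}w(s)\chi^s .$$
This function is real and has mean $\frac12$. It takes values in $[0,1]$ because $|S|\le2d$.

A character $\gamma$ contributes to $D(f)$ exactly when every $\gamma^{a_j}$ lies in $\{\chi^s:s\in S\}$. Since $a_1$ is invertible modulo $n$, this means that $\gamma=\chi^u$ for some $u\in U$ with $ua_j\in S$ for all $j$, that is, with $u\in H$. Therefore
$$(4d)^dD(f)=\sum_{u\in H}\ \prod_{j=1}^d w(ua_j).\tag{2}$$

If $d$ is odd, take $w\equiv-1$. The right side of (2) is then $-|H|\le-1$, which proves (iii).

### 2.3. The explicit phases; part (iv)

Suppose that $d$ is even and $L$ has no canceling partition. Then $n>2$, since for $n=2$ every pairing cancels. So no element of $U$ is its own negative. It follows that the multisets $\{a_j\}$ and $\{-a_j\}$ in $U$ are different: otherwise we could match the occurrences of each $u$ with those of $-u$.

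The characters of the multiplicative group $U$ span all functions on $U$. Hence one of them, $\psi$, satisfies $\sum_j\psi(a_j)\ne\sum_j\psi(-a_j)$. Since $\psi(-1)=\pm1$, this says that
$$\psi(-1)=-1\qquad\text{and}\qquad\sigma:=\sum_{j=1}^d\psi(a_j)\ne0 .$$

Let $\kappa=\pi/\sqrt2$, and let $\ell\colon\mathbb C\to\mathbb R$ be the real-linear map $\ell(z)=\kappa(\operatorname{Re}z+\operatorname{Im}z)$. Define
$$\boxed{\,w(s)=\exp\!\big(i\,\ell(\psi(s)/\sigma)\big).\,}\tag{3}$$
Then $|w(s)|=1$, and $w(-s)=\overline{w(s)}$ because $\psi(-1)=-1$. Since $\ell$ is additive and $\sum_j\psi(ua_j)=\psi(u)\sigma$, we have
$$\prod_{j=1}^d w(ua_j)=\exp\!\big(i\,\ell(\psi(u))\big)\qquad(u\in H).$$

Write $\psi(u)=\xi_u+i\eta_u$ and take real parts in (2):
$$(4d)^dD(f)=\sum_{u\in H}\cos(\kappa\xi_u+\kappa\eta_u)=\sum_{u\in H}\cos(\kappa\xi_u)\cos(\kappa\eta_u).\tag{4}$$
The products of sines sum to zero because $u\mapsto u^{-1}$ permutes $H$, fixes $\xi_u$ and negates $\eta_u$.

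For $|r|\le1$, the number $\cos(\kappa r)$ has the same sign as $\frac12-r^2$. The numbers $\frac12-\xi_u^2$ and $\frac12-\eta_u^2$ add up to zero, because $|\psi(u)|=1$. So **every term of the last sum in (4) is at most zero**. Keeping only the two terms $u=\pm1$, for which $(\xi_u,\eta_u)=(\pm1,0)$, we get
$$(4d)^dD(f)\le2\cos\kappa<-1,$$
as $2\pi/3<\kappa<\pi$. This proves (iv) and completes the proof of Theorem 1. $\qquad\blacksquare$

**Example.** For $x_1+x_2+x_3+2x_4=0$ in $\mathbb Z/5\mathbb Z$, we have $S=H=U$. Take $\psi(2)=i$, so that $\sigma=3+i$. Formula (3) gives $w(\pm1)=e^{\pm i\kappa/5}$ and $w(\pm2)=e^{\pm2i\kappa/5}$. The four terms of (2) are $w(1)^3w(2)=e^{i\kappa}$, $w(2)^3w(-1)=e^{i\kappa}$ and their conjugates. Their sum is $4\cos\kappa\approx-2.42$.

## 3. From functions to sets

For completeness we also deduce the set version, which is the corollary to the main theorem in [6]. Both the set $G\setminus\{0\}$ and the random rounding used below appear in [3].

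**Corollary 2.**

(a) If $d$ is odd, then $L$ is not Sidorenko.

(b) If $d\ge4$ is even, $L$ has no canceling partition, and $|G|\ge\binom d2(4d)^d$, then some $A\subseteq G$ satisfies
$$t(1_A)+t(1-1_A)\le2^{1-d}-(4d)^{-d}.$$
In particular, $L$ is not common.

*Proof.* (a) For $A=G\setminus\{0\}$, every nontrivial Fourier coefficient of $1_A$ equals $-1/|G|$. So $D(1_A)<0$ by (1).

(b) Take $f$ from Theorem 1, and put each $x\in G$ into $A$ independently with probability $f(x)$. A solution with distinct coordinates lies entirely in $A$ or entirely outside $A$ with probability $\prod_j f(x_j)+\prod_j(1-f(x_j))$.

Any two coordinates of a uniformly random solution are independent and uniform, since we can solve $L$ for a third coordinate. Thus at most a fraction $\binom d2/|G|$ of the solutions have a repeated coordinate. The expected value of $t(1_A)+t(1-1_A)$ is therefore at most
$$t(f)+t(1-f)+\binom d2\frac1{|G|}\le2^{1-d}-2(4d)^{-d}+(4d)^{-d}.$$
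Some $A$ does at least this well. $\qquad\blacksquare$

**Remark on the hypotheses.** The arXiv version of [6] does not explicitly exclude two cases that must be excluded.

- The trivial group is a counterexample to Theorem 1(iii).
- The set version fails for $d=2$, even in arbitrarily large groups. In $G=\mathbb Z/4\mathbb Z\times(\mathbb Z/2\mathbb Z)^m$, the equation $x_1+x_2=0$ has no canceling partition. However, half of its solutions have $x_1=x_2$ and are monochromatic in every colouring, so the equation is common.

Theorem 1(iv), which concerns functions, does hold for $d=2$, and the proof above covers that case.
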